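\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Coloring rectangles and finding patterns\footnote{2020 AMS subject classification 03E35, 03E25, 05C15, 28A05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is consistent that ZF+DC holds, the hypergraph of rectangles in Hilbert space has countable chromatic number, and every non-null subset of a Euclidean space contains a similar copy of every finite rectangle-free subset of that space. The restriction on the finite sets is necessary, and so is the inaccessible cardinal used in the proof.
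\end{abstract}

\section{Introduction}

Schmerl \cite{schmerl} determined which algebraic hypergraphs have countable chromatic number in ZFC. In the weaker theory ZF+DC, one can ask what a coloring of one hypergraph implies about the others. This paper identifies the finite configurations which a non-null set can provably avoid once a coloring of rectangles is available.

\begin{definition}
$X$ is the real Hilbert space $\ell^2$. $\Gamma$ is the hypergraph of vertex sets of nondegenerate rectangles in $X$, and $\Gamma_n$ is its restriction to $\R^n\subset X$. A \emph{pattern} is a finite set $\Lambda\subset\R^m$ with at least two points, where $m\geq 1$. It is \emph{rectangle-free} if no four of its points form a rectangle.
\end{definition}

\noindent In ZFC, the hypergraph of equilateral triangles in the plane is countably chromatic \cite{ceder}. So is $\Gamma$ if the Continuum Hypothesis holds, by \cite{ek}. The closest earlier result in ZF+DC is due to Zapletal \cite{z:triangles}. Relative to an inaccessible cardinal, he showed that all $\Gamma_n$ can be countably chromatic while every non-null subset of $\R^2$ contains an equilateral triangle. He also separated $\Gamma_n$ from $\Gamma_{n+1}$ \cite{z:krull}, and equilateral from isosceles triangles \cite{z:equilateral}. We extend both halves of the first theorem.

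\begin{theorem}
\label{main}
If an inaccessible cardinal is consistent with ZFC, then the following conjunction is consistent with ZF+DC.
\begin{enumerate}
\item The chromatic number of $\Gamma$ is countable.
\item For every $m\geq 1$, every rectangle-free pattern $\Lambda\subset\R^m$ and every non-null set $A\subset\R^m$, the set $A$ contains a similar copy of $\Lambda$. In fact, the orientation-preserving similarities which map $\Lambda$ into $A$ form a non-null set.
\end{enumerate}
\end{theorem}

\noindent The range of patterns is the largest possible. By (1), some non-null subset of $\R^m$ contains no rectangle at all. Thus, in this model, a pattern is avoided by some non-null set if and only if it contains a rectangle. For example, every non-null set of reals contains an affine copy of every finite set of reals, as Steinhaus's theorem asserts for measurable sets. The large cardinal hypothesis is exact as well.

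\begin{theorem}
\label{strength}
The theory ZF+DC+``$\Gamma_2$ is countably chromatic and the hypergraph of equilateral triangles in $\R^2$ is not'' proves that $\omega_1$ is inaccessible in $L$. Hence this theory and the theory of Theorem~\ref{main} are both equiconsistent with an inaccessible cardinal.
\end{theorem}

\noindent The method is that of balanced forcing \cite{geometric}, and the coloring poset is modeled on the one in \cite{z:triangles}, from which we take the treatment of opposite points. Two new difficulties arise. First, the Hilbert basis theorem is not available in $X$. We replace it by a regularity theorem for linear relations among the points of a random copy of $\Lambda$. Second, such points can produce rectangles even if $\Lambda$ contains none. For instance, if $\Lambda\subset\mathbb{C}$ consists of four points on a circle, then multiplying the points of a generic directly similar copy by four suitable constants gives a rectangle. To cope with this, we make conditions leave long gaps among their colors, and interleave the gaps. This argument uses the fact that random forcing is $\omega^\omega$-bounding, and we do not know whether Theorem~\ref{main} holds with ``non-meager'' in place of ``non-null''.

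Set theoretic notation follows \cite{jech}. $\HC$ is the set of hereditarily countable sets. From now on, a \emph{similarity} is a map $\xi x=b+tRx$ with $b\in\R^m$, $t>0$ and $R\in SO(m)$. The space of similarities carries the product of the Lebesgue and Haar measures. A point is \emph{random} over a model if it avoids all null Borel sets coded there. A \emph{polynomial} is a map $f(x)=\sum_\alpha x^\alpha v_\alpha$ from $\R^m$ to $X$, where the sum is finite and $v_\alpha\in X$. It is \emph{over} a model if its coefficients lie there. Reals are identified with multiples of the first basis vector of $X$. Fields $F_0,F_1\subset\R$ are \emph{linearly disjoint} over a common subfield $K$ if every tuple from $F_0$ which is linearly independent over $K$ remains so over $F_1$. This relation is symmetric and implies $F_0\cap F_1=K$.

Write $\hat z=(z,|z|^2)$ for $z\in X$. By the parallelogram law, distinct points $z_0,z_1,z_2,z_3$ form a rectangle in this cyclic order exactly when
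\begin{equation}
\label{rect}
\hat z_0+\hat z_2=\hat z_1+\hat z_3.
\end{equation}
Every solution of \eqref{rect} satisfies $(z_0-z_1)\cdot(z_2-z_1)=0$. A solution with a repeated point has $\langle z_0,z_2\rangle=\langle z_1,z_3\rangle$ or $\langle z_0,z_2\rangle=\langle z_3,z_1\rangle$.

\section{A preservation theorem}

Let $\kappa$ be inaccessible in $L$, and let $W$ be the model $L(\R)$ of a $\coll(\omega,<\kappa)$-extension of $L$. We work in $W$. A \emph{small model} is one of the form $L[r]$ for a real $r$. We use the following standard properties of $W$ \cite{solovay}, \cite[Chapter 26]{jech}.

\begin{fact}
\label{solovayfact}
$W$ satisfies ZF+DC and $\omega_1=\kappa$, and each of its elements is definable from a real and ordinals. Let $V$ be a small model.
\begin{enumerate}
\item $V$ satisfies ZFC+CH, and $\kappa$ is inaccessible in $V$.
\item Each $a\in\HC$ lies in $V[H]$ for some $\mu<\kappa$ and some filter $H\subset\coll(\omega,\mu)$ generic over $V$.
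\item For each formula $\phi$ there is a formula $\phi^*$, independent of $V$, such that for all $a\in V$, $W\models\phi(a)$ if and only if $V\models\phi^*(a,\kappa)$.
\end{enumerate}
\end{fact}

\noindent The next variation of balance is phrased with definable open sets, as in \cite{z:independence}.

\begin{definition}
\label{balanced}
Let $P\subset\HC$ be a poset definable without parameters, and let $\Lambda\subset\R^m$ be a pattern.
\begin{enumerate}
\item Let $V=L[r]$ contain $\Lambda$. A condition $\bar p\in P\cap V$ is \emph{$\Lambda$-balanced over $V$} if the following holds. Suppose that $D\subset\R^m\times P$ is definable from $r$ and ordinals, its sections $D_x$ are downward closed, and $D_x$ contains a condition below $\bar p$ for some $x$ random over $V$. Then there is a non-null Borel set $B\subset\R^m$ coded in $V$ such that, for every similarity $\xi$ random over $V$ with $\xi\Lambda\subset B$, the set $\bigcap_{x\in\xi\Lambda}D_x$ contains a condition below $\bar p$.
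\item $P$ is \emph{$\Lambda$-balanced} if for every small model $V$ containing $\Lambda$, every $p\in P\cap V$ has an extension which is $\Lambda$-balanced over $V$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{preservation}
Let $P$ be $\sigma$-closed and $\Lambda$-balanced. In the $P$-extension of $W$, for every non-null set $A\subset\R^m$ the set $\{\xi\colon\xi\Lambda\subset A\}$ is non-null.
\end{theorem}

\begin{proof}
No reals are added. Let $p$ force that $\tau\subset\R^m$ is non-null, and let $Y$ be a null Borel set of similarities. Choose $V=L[r]$ containing $p$, $\Lambda$ and a code for $Y$, so that $\tau$ is definable from $r$ and ordinals. Let $\bar p\leq p$ be $\Lambda$-balanced over $V$, and put $D=\{\langle x,q\rangle\colon q\Vdash\check x\in\tau\}$.

The points which are not random over $V$ form a null set. So $D$ satisfies the hypothesis of Definition~\ref{balanced}(1), and we obtain a set $B$. By the Lebesgue density theorem, $\{\xi\colon\xi\Lambda\subset B\}$ has positive measure. Pick $\xi$ in it random over $V$. Then $\xi\notin Y$, and some condition below $p$ forces $\xi\Lambda\subset\tau$.
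\end{proof}

\section{Random similarities}

Fix a pattern $\Lambda=\{\lambda_i\colon i\in k\}\subset\R^m$ with $k$ points, and put $d=(k-1)^m$. The first proposition combines Fr\'echet's method of differences with the majority argument used in polynomial testing \cite{rs}.

\begin{proposition}
\label{polynomial}
Let $f_i\colon\R^m\to X$ for $i\in k$ be Borel functions, and let $\Omega=\{\xi\colon\sum_if_i(\xi\lambda_i)=0\}$. There is a countable set of polynomials of degree less than $d$ such that for almost every $\xi\in\Omega$, one of them agrees with $f_0$ at $\xi\lambda_0$.
\end{proposition}

\begin{proof}
Translating $\Lambda$, assume that $\lambda_0=0$, so that $\xi\lambda_0=b$ for $\xi=(b,t,R)$. Consider the polynomials of degree less than $d$ which agree with $f_0$ on a non-null set. Their sets of agreement have null pairwise intersections, so there are only countably many. Let $C$ be the union of these sets, and suppose for a contradiction that $\{\xi\in\Omega\colon b\notin C\}$ is non-null.

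Write $\Omega_R=\{(b,t)\colon(b,t,R)\in\Omega\}$. The theorems of Lebesgue and Fubini give a point $b_0$ and a number $\beta$ such that
\begin{itemize}
\item $b_0$ is a density point of $\R^m\setminus C$ and of $\{x\colon|f_0(x)|\leq\beta\}$;
\item for a non-null set of pairs $(t,R)$, $(b_0,t)$ is a density point of $\Omega_R$.
\end{itemize}
Let $J=k\setminus\{0\}$. Choose such pairs $(t_a,R_a)$ for $a\in m$ so that for every $\varphi\in J^m$, the vectors $R_a\lambda_{\varphi(a)}$ for $a\in m$ form a basis of $\R^m$. This can be done one pair at a time, because a nonzero vector is sent into a given proper subspace only by a null set of rotations. Put $f(y)=f_0(b_0+y)$ and $w_j=(-1)^j\binom dj$.

\begin{claim}
The set $G=\{(y,h)\colon\sum_{j=0}^dw_jf(y+jh)=0\}$ has density one at the origin of $\R^{2m}$.
\end{claim}

\begin{proof}
Let $T_h$ be the operator of translation by $h$. For $\varphi\in J^m$, write $h=\sum_ah_a$, where $h_a$ is a multiple of $R_a\lambda_{\varphi(a)}$ depending linearly on $h$. Then
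\[T_h-1=\sum_{a\in m}T_{h_0+\dots+h_{a-1}}(T_{h_a}-1).\]
Multiply these $d$ identities. A term of the expansion selects an index $a(\varphi)$ for each $\varphi$. There is an $a$ such that every $j\in J$ equals $\varphi(a)$ for some $\varphi$ with $a(\varphi)=a$. Otherwise, choosing a missing $j$ for each $a$ would define a function $\varphi$ which fails at $a(\varphi)$. Therefore $(T_h-1)^d$ is a finite signed sum of operators
\[T_{\ell(h)}\prod_{j\in J}\bigl(T_{\sigma_j(h)R_a\lambda_j}-1\bigr),\]
with $a\in m$ and linear maps $\ell,\sigma_j$.

Let $\Phi_a(b,t)=\sum_if_i(b+tR_a\lambda_i)$. The difference operator in $(b,t)$ with step $(\sigma R_a\lambda_j,-\sigma)$ annihilates the $j$-th summand, and acts on $f_0(b)$ as $T_{\sigma R_a\lambda_j}-1$. So for every real $\theta$, $(T_h-1)^df(y)$ is a finite signed sum of values $\Phi_a((b_0+y,t_a+\theta)+\ell'(h))$, for fixed linear maps $\ell'$. As $(b_0,t_a)$ is a density point of $\Omega_{R_a}$, each of these values vanishes on a set of triples $(y,\theta,h)$ of density one at the origin. The claim follows.
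\end{proof}

\noindent Let $B_\delta$ be the open ball of radius $\delta$ around the origin, and let $\delta'=\delta/(d+1)$.

\begin{claim}
For all small $\delta$, $f$ agrees with a polynomial of degree less than $d$ on more than half of $B_{\delta'}$.
\end{claim}

\begin{proof}
Call an event \emph{likely} if its probability tends to $1$ as $\delta\to0$, uniformly in the fixed parameters. A random pair which lies within $O(\delta)$ of the origin and has probability density $O(\delta^{-2m})$ is likely to be in $G$. Put $F(y,h)=-\sum_{j\geq1}w_jf(y+jh)$.

Fix $y\in B_\delta$ and let $h,h'$ be independent and uniform in $B_\delta$. It is likely that $(y+ih,h')$ and $(y+ih',h)$ are in $G$ for all $1\leq i\leq d$. In that case,
\[F(y,h)=\sum_{i,j\geq1}w_iw_jf(y+ih+jh')=F(y,h').\]
So there is a unique value $g(y)$ such that $F(y,h)=g(y)$ is likely. The function $g$ is Borel, and it is bounded by $2^d\beta$ by the choice of $b_0$. If $y$ is also random, uniform in $B_{\delta'}$, then $f(y)=F(y,h)=g(y)$ is likely.

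Next fix $y,v\in B_{\delta'}$, and let $h,h'$ be independent and uniform in $B_{\delta'}$. For $i\leq d$, the point $h+ih'$ lies in $B_\delta$ and has density $O(\delta^{-m})$, so $g(y+iv)=F(y+iv,h+ih')$ is likely. It is also likely that $(y+jh,v+jh')\in G$ for $1\leq j\leq d$. When all this happens,
\[\sum_{i=0}^dw_ig(y+iv)=-\sum_{j\geq1}w_j\sum_{i=0}^dw_if(y+jh+i(v+jh'))=0.\]
The left side is not random. Hence, for small $\delta$, it vanishes for all $y,v\in B_{\delta'}$.

The convolution of $g$ with a smooth bump function supported in $B_\varepsilon$ satisfies the same equation for $y\in B_{\delta'-\varepsilon}$. All its directional derivatives of order $d$ vanish there, so it is a polynomial of degree less than $d$ there. Such polynomials form a closed subspace of $L^1$ on any ball. Letting $\varepsilon\to0$, we see that $g$ equals such a polynomial almost everywhere on $B_{\delta'}$.
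\end{proof}

\noindent Thus $C$ covers more than half of every small ball around $b_0$, contrary to the choice of $b_0$.
\end{proof}

For the rest of the section, $V$ is a small model containing $\Lambda$, $\xi$ is a similarity random over $V$, and $x_i=\xi\lambda_i$. For a point $y$ random over $V$, let
\[E(y)=\{f(y)\colon f\text{ is a polynomial over }V\text{ of degree less than }d\}.\]
A nonzero polynomial vanishes only on a null set. So $f(y)$ determines $f$, and $f(y)\in V$ only if $f$ is constant.

\begin{proposition}
\label{random}
\begin{enumerate}
\item For $i\neq j$, the pair $(x_i,x_j)$ is random over $V$, and $\R\cap V[x_i]$ and $\R\cap V[x_j]$ are linearly disjoint over $\R\cap V$.
\item If $z_i\in X\cap V[x_i]$ for $i\in k$ and $\sum_iz_i=0$, then $z_i\in E(x_i)$ for all $i$.
\item If a polynomial equation over $V$ holds of the points $x_i$, then it holds of the points $b+tR\lambda_i$ for all $b$, $R$ and $t\geq0$.
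\end{enumerate}
\end{proposition}

\begin{proof}
The distribution of $tR(\lambda_j-\lambda_i)$ is absolutely continuous, so the map $\xi\mapsto(\xi\lambda_i,\xi\lambda_j)$ pulls null sets back to null sets. This proves the first part of (1). Let $u,v$ be Borel functions coded in $V$, with values in $\R^n$, such that the entries of $u(x_i)$ are independent over $\R\cap V$ and $v(x_j)\neq0$. Some Borel set $C\ni x_i$ in $V$ forces this independence. In $V$, each nonzero vector is then orthogonal to $u(x)$ only for a null set of $x\in C$. By Fubini's theorem, $\{(x,y)\colon x\in C,\ v(y)\neq0,\ u(x)\cdot v(y)=0\}$ is null. So $u(x_i)\cdot v(x_j)\neq0$.

For (2), write $z_i=f_i(x_i)$ with $f_i$ Borel and coded in $V$, and apply Proposition~\ref{polynomial} in $V$ to each index. For (3), the equation holds on a non-null subset of the connected real analytic manifold of similarities. It therefore holds everywhere on it, and for $t=0$ by continuity.
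\end{proof}

\begin{proposition}
\label{geometry}
\begin{enumerate}
\item Let $i,j,l$ be distinct, $z\in X\cap V[x_j]$ and $z'\in X\cap V[x_l]$. If $\hat z+\hat z'$ or $\hat z-\hat z'$ is in $V[x_i]$, then $z\in V$.
\item Let $k\geq4$, and let $f,g$ be nonconstant polynomials over $V$ such that $\widehat{f(x_0)}+\widehat{g(x_2)}=\widehat{f(x_1)}+\widehat{g(x_3)}$. Then $\widehat{f(x)}-\widehat{g(x)}$ does not depend on $x$. If $f=g$, then $\lambda_0,\lambda_1,\lambda_2,\lambda_3$ form a rectangle.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), Proposition~\ref{random}(2) gives polynomials over $V$ with $z=f(x_j)$, $z'=g(x_l)$, $z\pm z'=h(x_i)$ and $|z|^2\pm|z'|^2=\gamma(x_i)$. Recall that any two of $x_i,x_j,x_l$ form a random pair.

If the sign is plus, then $|f(x)|^2+|h(y)-f(x)|^2=\gamma(y)$ for all $x,y$. So $f$ is bounded, and hence constant. If the sign is minus, then for all $x,y$,
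\[2f(x)\cdot h(y)-|h(y)|^2=\gamma(y)=2g(x)\cdot h(y)+|h(y)|^2.\]
Proposition~\ref{random}(3) with $t=0$ gives $h=f-g$. It follows that $h(x)\cdot h(y)=|h(y)|^2$ for all $x,y$. By symmetry $|h(x)-h(y)|^2=0$, so $h$ is constant. Then $f(x)=g(y)+h$ for all $x,y$, and $f$ is constant.

For (2), the equation holds for all $(b,t,R)$. Put $u=\lambda_0-\lambda_1$ and $u'=\lambda_3-\lambda_2$, and differentiate with respect to $t$ at $t=0$. The two components of the equation say that
\[Df(b)Ru=Dg(b)Ru'\]
and that this vector is orthogonal to $h(b)$, where $h=f-g$. As $R$ varies, the vectors $Ru$ span $\R^m$, and so do the vectors $Ru'$. Thus $h(b)$ is orthogonal to the ranges of $Df(b)$ and $Dg(b)$. So $|h|^2$ is constant, which makes the polynomial $h$ constant. Then $h\cdot f$ is constant, and so is $|f|^2-|g|^2=2h\cdot f-|h|^2$.

Suppose that $f=g$, and choose $b$ with $A=Df(b)\neq0$. Since $AR(u-u')=0$ for all $R$, we have $u=u'$, that is, $\lambda_0+\lambda_2=\lambda_1+\lambda_3$. Put $v=\lambda_2-\lambda_1$. By the remark following \eqref{rect},
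\[(f(b+tR\lambda_0)-f(b+tR\lambda_1))\cdot(f(b+tR\lambda_2)-f(b+tR\lambda_1))=0.\]
Dividing by $t^2$ and letting $t\to0$ gives $ARu\cdot ARv=0$ for all $R$. The average over $R$ of the forms $(x,y)\mapsto ARx\cdot ARy$ is symmetric and rotation invariant, with positive trace. It is therefore a positive multiple of the inner product, and $u\cdot v=0$.
\end{proof}

\section{Sparse sets}

The following notion is a relative of hyperimmunity from computability theory.

\begin{definition}
Let $M$ be a set or a class. A set $S\subset\omega$ is \emph{$M$-sparse} if for every $g\in\omega^\omega\cap M$ there are infinitely many $n$ with $S\cap[n,g(n)]=\emptyset$. If $Q$ is a poset and $\dot S$ is a $Q$-name, a condition $s\in Q$ is \emph{$n$-patient for $\dot S$} if for every $l$, some extension of $s$ forces $\dot S\cap[n,l)=\emptyset$.
\end{definition}

\begin{proposition}
\label{forcingfacts}
Let $U$ be a small model, and let $Q\in U$ be a poset of size less than $\kappa$ in $U$.
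\begin{enumerate}
\item If $s$ forces that $\dot S$ is $U$-sparse, then $s$ is $n$-patient for $\dot S$ for all large $n$.
\item Suppose that $s$ forces the entries of $\dot u\in\R^n$ to be linearly independent over $\R\cap U$. Then there are finitely many extensions $s^a\leq s$ and rational open boxes $O_a,O'_a$ such that the $O_a$ cover the unit sphere, $s^a\Vdash\dot u\in O'_a$, and no vector of $O_a$ is orthogonal to a vector of $O'_a$.
\item If $U'\supset U$ is a small model and $H\subset Q$ is generic over $U'$, then $\R\cap U[H]$ and $\R\cap U'$ are linearly disjoint over $\R\cap U$. In particular, $X\cap U[H]\cap U'\subset U$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), if $s$ is $n$-patient for no $n$, there is $g\in U$ such that $s$ forces $\dot S\cap[n,g(n)]\neq\emptyset$ for all $n$. This is impossible, and patience persists as $n$ grows. For (2), work in $U$. For each unit vector $v$, $s$ forces $v\cdot\dot u\neq0$, and some extension of $s$ witnesses this by a pair of boxes. Now use compactness of the sphere.

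The conclusion of (2) is absolute and applies to every extension of $s$. So for each unit vector $v\in U'$, the conditions forcing $v\cdot\dot u\neq0$ are dense below $s$. This gives (3). For its last sentence, code points of $X$ by reals.
\end{proof}

\begin{theorem}
\label{interleave}
Let $U,Q$ be as above. For $i\in k$, let $s_i\in Q$ force that $\dot S_i$ is $U$-sparse, and let $s_i$ be $n_i$-patient for $\dot S_i$. There are filters $H_i\ni s_i$, each generic over $U$, such that, writing $S_i=\dot S_i/H_i$:
\begin{enumerate}
\item $S_i\cap S_j\subset\min(n_i,n_j)$ for $i\neq j$;
\item if $i\in k$, and $T_j\in U[H_j]$ is a $U$-sparse superset of $S_j$ for each $j\neq i$, then $\bigcup_{j\neq i}T_j$ is $U[H_i]$-sparse;
\item if $z_i\in X\cap U[H_i]$ for $i\in k$ and $\sum_iz_i=0$, then all $z_i$ are in $U$;
\item for $i\neq j$, $\R\cap U[H_i]$ and $\R\cap U[H_j]$ are linearly disjoint over $\R\cap U$.
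\end{enumerate}
\end{theorem}

\begin{proof}
We build the filters in $\omega$ steps. At each step, every index $i$ holds a condition and a number, its \emph{marker}, such that the condition is patient for $\dot S_i$ at the marker. Initially these are $s_i$ and $n_i$.

Suppose that $i$ holds $s$ and $n$. A \emph{move} of $i$ picks a number $l$ at least as large as all current markers, a condition $s'\leq s$ forcing $\dot S_i\cap[n,l)=\emptyset$, and a number $n'>l$ such that $s'$ is $n'$-patient. Then $i$ holds $s'$ and $n'$, and the interval $[l,n')$ is assigned to $i$.

By Proposition~\ref{forcingfacts}(1), $s'$ can be taken in any given dense open set. Moreover, $i$ may prepare finitely many extensions of $s'$ and take $n'$ large enough for all of them. The moves of the other indices depend only on $n'$, so $i$ can wait until after those moves to choose among the extensions.

The assigned intervals are pairwise disjoint and lie above all the initial markers. Each index will move infinitely often, so $S_i\setminus n_i$ is covered by the intervals assigned to $i$. This gives (1). In $W$, there are only countably many dense sets and nice names for reals from $U$. It is therefore enough to handle each instance of (2)--(4) in finitely many moves.

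For (2), we are given names $\dot T_j$, a name $\dot g$ for an element of $\omega^\omega$, and a number $n_*$. Each $j\neq i$ moves to decide whether $\dot T_j$ is a $U$-sparse superset of $\dot S_j$. We may assume that all answers are positive, and that the new markers also witness patience for $\dot T_j$. Fix $n$ above $n_*$ and all markers, and let $i$ move to decide $\dot g(n)$. Now each $j\neq i$ moves with $l>\dot g(n)$, using its patience for $\dot T_j$. This ensures $T_j\cap[n,g(n)]=\emptyset$ for all $j\neq i$.

For (3), we are given names $\dot z_j$ and an index $i$. Let $i$ move to decide whether $\dot z_i\in U$, and suppose that the answer is negative. Then there are a coordinate $n$, rationals $\alpha<\beta$, and two extensions forcing $\dot z_i(n)<\alpha$ and $\dot z_i(n)>\beta$ respectively. Prepare these two. Each $j\neq i$ moves to confine $\dot z_j(n)$ to an interval of length less than $(\beta-\alpha)/k$. One of the two extensions then makes the sum nonzero.

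For (4), we are given a name $\dot u$ at $i$ for a tuple of reals, and a name $\dot v$ at $j$ for a unit vector. Let $i$ move to decide whether $\dot u$ is independent over $\R\cap U$. If it is, prepare the extensions $s^a$ of Proposition~\ref{forcingfacts}(2). Let $j$ move to force $\dot v\in O_a$ for some $a$, and let $i$ choose $s^a$. Then $u\cdot v\neq0$.
\end{proof}

\section{The coloring poset}

A \emph{support} is a countable transitive $\Sigma_1$-elementary submodel $M$ of $\HC$. It is closed under all operations on $\HC$ which are absolute for transitive models of ZFC without power set. In particular, $\R_M=\R\cap M$ is a field and $X_M=X\cap M$ is a vector space over it. Countable increasing unions of supports are supports, and every element of $\HC$ belongs to one. Let $V$ be a small model. By Shoenfield absoluteness, $\HC^V$ is a support, and the supports of $V$ are supports in $W$.

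\begin{definition}
\label{admissible}
Let $M$ be a support. An \emph{$M$-flat} is a set $z+t_1X_M+\dots+t_nX_M$, where $z\in X$ and $t_1,\dots,t_n\in\R$. Distinct points $z,z'\in X$ are \emph{opposite over $M$} if $\hat z+\hat z'\in M$ or $\hat z-\hat z'\in M$. A partial function $e\colon X\to\omega$ is \emph{admissible over $M$} if
\begin{enumerate}
\item $e(z)\neq e(z')$ whenever $z,z'\in\dom(e)\setminus M$ are opposite over $M$;
\item for every finite union $E$ of $M$-flats, the fibers of $e\restriction(E\setminus M)$ have bounded finite size, and its range is $M$-sparse.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{flats}
Let $M\in N$ be supports.
\begin{enumerate}
\item If $S\in N$ is $M$-sparse and $T$ is $N$-sparse, then $S\cup T$ is $M$-sparse.
\item Let $M'\supset M$ be a support such that $X_{M'}\cap X_N=X_M$, and $\R_{M'}$ and $\R_N$ are linearly disjoint over $\R_M$. Then every $M'$-flat which meets $N$ does so in an $M$-flat with parameters in $N$. In particular, this holds for $M'=M$.
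\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $g\in M$. Let $n'$ be the least number $\geq n$ with $S\cap[n',g(n')]=\emptyset$. The function $n\mapsto g(n')$ is in $N$. Whenever $T$ misses $[n,g(n')]$, $S\cup T$ misses $[n',g(n')]$.

For (2), write the flat as $z+\sum_lt_lX_{M'}$ with $z\in N$, and let $F$ be the $\R_{M'}$-span of the $t_l$. By linear disjointness, the $\R_M$-space $F\cap\R_N$ has a finite basis $a$, which extends to a basis $a'$ of $F$ over $\R_{M'}$. Suppose that $v=\sum_{t\in a'}tv_t$ is in $N$, where $v_t\in X_{M'}$. Each coordinate of $v$ is in $F\cap\R_N$. So $v_t=0$ for $t\notin a$, and for $t\in a$ the coordinates of $v_t$ are in $\R_M$ and are computed from $v,a,M$. Hence $v_t\in X_{M'}\cap X_N=X_M$. The intersection is therefore $z+\sum_{t\in a}tX_M$.
\end{proof}

\begin{definition}
\label{poset}
The poset $P$ consists of pairs $p=\langle M_p,c_p\rangle$, where $M_p$ is a support, $c_p\colon X_{M_p}\to\omega$ has no monochromatic rectangle, and $c_p\restriction a\in M_p$ for every $a\in M_p$. Put $q<p$ if $M_p\in M_q$, $c_p\subset c_q$, and $c_q$ is admissible over $M_p$. Put $q\leq p$ if $q<p$ or $q=p$.
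\end{definition}

\begin{proposition}
\label{closed}
The relation $<$ is transitive. The coordinatewise union of a strictly decreasing sequence of countable limit length is a condition below all its terms. In particular, $P$ is $\sigma$-closed.
\end{proposition}

\begin{proof}
Let $r<q<p$. Two points opposite over $M_p$ are either both in $M_q$ or both outside it. So Definition~\ref{admissible}(1) for $c_r$ over $M_p$ follows from $q<p$ in the first case and from $r<q$ in the second.

Let $E$ be a finite union of $M_p$-flats. By Proposition~\ref{flats}(2), $(E\cap M_q)\setminus M_p$ is an element of $M_q$. Its colors thus form an $M_p$-sparse element of $M_q$. The set $E$ is covered by finitely many $M_q$-flats, so the colors on $E\setminus M_q$ form an $M_q$-sparse set. By Proposition~\ref{flats}(1), the union of these sets of colors is $M_p$-sparse. The fibers have bounded size on both parts.

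The union $q$ of a sequence $\langle p_\alpha\rangle$ as in the statement is clearly a condition. If $E$ is a finite union of $M_{p_\alpha}$-flats, then $E\cap M_q$ lies in a single $M_{p_\beta}$ by Proposition~\ref{flats}(2). So $q<p_\alpha$ follows from the relations $p_\beta<p_\alpha$.
\end{proof}

\noindent The next result is a sufficient condition for compatibility. Given conditions $p_i=\langle M_i,c_i\rangle$ for $i\in k$ such that $e=\bigcup_ic_i$ is a function, call a color $n$ \emph{forbidden} for $z\in X\setminus\dom(e)$ if one of the following holds:
\begin{itemize}
\item for some $i$, a point of $\dom(e)\setminus M_i$ of color $n$ is opposite to $z$ over $M_i$;
\item three points of color $n$ form a rectangle with $z$.
\end{itemize}

\begin{proposition}
\label{compatible}
Suppose that $e=\bigcup_{i\in k}c_i$ is a function, is admissible over each $M_i$, and has no monochromatic rectangle. Suppose also that for each $z\in X\setminus\dom(e)$, infinitely many colors are not forbidden. Then for every $a\in\HC$ there is a condition $q$ such that $a\in M_q$ and $q<p_i$ for all $i$.
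\end{proposition}

\begin{proof}
Let $N_0$ be a support containing $a$ and all the $p_i$. Extend $e$ to $e_0\colon X_{N_0}\to\omega$ so that $e_0\setminus e$ is injective, uses no forbidden color, and has $N_0$-sparse range. To do this, color the countably many points one by one, leaving the required gaps. Recursively, choose a support $N_{j+1}$ containing $N_j$ and $e_j$ as elements. Extend $e_j$ to $e_{j+1}\colon X_{N_{j+1}}\to\omega$ by an injection with $N_{j+1}$-sparse range. Let $q=\langle\bigcup_jN_j,\bigcup_je_j\rangle$. Clearly $c_q\restriction a'\in M_q$ for all $a'\in M_q$.

Given a rectangle in $M_q$, let $j$ be least such that it lies in $N_j$. If $j>0$, at least two of its vertices lie outside $N_{j-1}$, and they have different colors. If $j=0$, use the assumption on $e$, the avoidance of forbidden colors, or injectivity, according as zero, one or more vertices lie outside $\dom(e)$. So $q\in P$.

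Points opposite over $M_i$ belong to the same sets $N_j$, so the same cases verify Definition~\ref{admissible}(1) over $M_i$. Finally, let $E$ be a finite union of $M_i$-flats. Then $E\cap M_q\subset N_j$ for some $j$. So $c_q\restriction(E\setminus M_i)$ is covered by $e\restriction(E\setminus M_i)$ and the first $j+1$ injections of the construction. The range of the former is an $M_i$-sparse element of $N_0$. The range of the $l$-th injection is an $N_l$-sparse element of $N_{l+1}$. Now apply Proposition~\ref{flats}(1) repeatedly.
\end{proof}

\begin{corollary}
\label{total}
$P$ is nonempty, and it adds a total coloring of $X$ by $\omega$ with no monochromatic rectangle. If $V$ is a small model and $p\in P\cap V$, then there is $\bar p\leq p$ in $V$ with $M_{\bar p}=\HC^V$.
\end{corollary}

\begin{proof}
For $k=0$ and $k=1$, the hypotheses of Proposition~\ref{compatible} hold trivially and no color is forbidden. This proves the first sentence.

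By Proposition~\ref{flats}(2), the definition of $q<p$ needs only flats with parameters in $M_q$. So the ordering is absolute between $V$ and $W$. If $M_p\neq\HC^V$, pass to the case $M_p\in\HC^V$ as follows. It is enough to treat conditions $p\in\HC^V$, by the convention recorded below. Propositions~\ref{closed} and~\ref{compatible} hold in $V$ with the same proofs. Using CH in $V$, build there a continuous strictly decreasing sequence of length $\omega_1^V$ which starts with $p$ and whose supports exhaust $\HC^V$. This sequence is countable in $W$. Let $\bar p$ be its union.
\end{proof}

\noindent \textbf{Convention.} In Corollary~\ref{total} and in Definition~\ref{balanced}(2), the given condition $p$ is understood to be hereditarily countable in $V$. This suffices for Theorem~\ref{preservation}, since in its proof the real $r$ can be chosen to code $p$. The condition $\bar p$ is only required to be an element of $V$.

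\medskip
\noindent It remains to show that these conditions $\bar p$ are balanced.

\begin{theorem}
\label{balance}
Let $\Lambda$ be a rectangle-free pattern, and let $V$ be a small model containing it. Every $\bar p\in P\cap V$ with $M_{\bar p}=\HC^V$ is $\Lambda$-balanced over $V$. Consequently, $P$ is $\Lambda$-balanced.
\end{theorem}

\begin{proof}
Write $M=\HC^V$ and use the notation of Section 3. Note that $E(y)$ is an $M$-flat. Let $D$ be as in Definition~\ref{balanced}(1). Call $q$ \emph{good for $y$} if $q\in D_y$, $q<\bar p$ and $y\in M_q$. By the assumption on $D$ and Proposition~\ref{compatible}, some point $x$ random over $V$ has a good condition. By Fact~\ref{solovayfact}(3), goodness can be expressed in the forcing language over small extensions of $V$.

If $\rho$ is a finite function whose domain consists of polynomials, write $\rho(y)=\{f(y)\colon f\in\dom(\rho)\}$.

\begin{claim}
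\label{root}
There are a poset $Q=\coll(\omega,\mu)$ with $\mu<\kappa$, a number $n_*$, a finite function $\rho$ from nonconstant polynomials over $V$ to $\omega$, and a non-null Borel set $B$ coded in $V$, such that for every $y\in B$ random over $V$ the following holds in $V[y]$.

There is a $Q$-name $\dot q$ such that for every $l\in\omega$ and every finite $Z\subset E(y)$, there are $s\in Q$ and a finite $a\subset E(y)\setminus Z$ for which $s$ forces:
\begin{enumerate}
\item $\dot q$ is good for $y$, and it gives $f(y)$ the color $\rho(f)$ for each $f\in\dom(\rho)$;
\item no point of $E(y)\setminus M$ has a color in $[n_*,l)$;
\item every point of $E(y)\setminus M$ of color less than $n_*$ is in $a\cup\rho(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
By the forcing theorem for random forcing, it is enough to find $Q,n_*,\rho$ which work for $y=x$. By Fact~\ref{solovayfact}(2), in $V[x]$ there are $Q$, $\dot q$ and a condition $s_*$ forcing that $\dot q$ is good for $x$. Assume that $s_*$ also decides a bound $C$ on the size of the fibers of the coloring on $E(x)\setminus M$.

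The set $\dot S$ of colors used on $E(x)\setminus M$ is forced to be $V$-sparse. Since random forcing is $\omega^\omega$-bounding, it is $V[x]$-sparse. So $s_*$ is $n_*$-patient for $\dot S$ for some $n_*$. For each $l$, choose an extension of $s_*$ which forces (2) and decides the points of $E(x)\setminus M$ of color less than $n_*$, together with their colors. These points form a set of size at most $Cn_*$. For an infinite set of $l$, these sets form a $\Delta$-system and the colors on the root agree.

Let $\rho$ record the polynomials giving the points of the root, with their colors. The parts outside the root are pairwise disjoint, so all but finitely many of them miss any given $Z$.
\end{proof}

We show that $B$ is as required. Let $\xi$ be random over $V$ with $x_i=\xi\lambda_i\in B$ for all $i\in k$, and put $U=V[\xi]$. Let $\dot q_i\in V[x_i]$ be the name given by the claim for $x_i$. Let $\dot S_i$ name the set of colors which $\dot q_i$ uses on $E(x_i)\setminus M$. As $U$ is a bounding extension of $V$, every $V$-sparse set is $U$-sparse.

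Choose $s_i,a_i,n_i$ by recursion on $i\in k$. Let $l_0=n_*$, and $l_i=n_{i-1}$ for $i>0$. Let $Z_i$ consist of the points of $E(x_i)$ of the form $\pm w\pm w'\pm w''$ with
\[w,w',w''\in\bigcup_{j<i}a_j\cup\bigcup_{j\in k}\rho(x_j).\]
Claim~\ref{root} applied to $l_i$ and $Z_i$ gives $s_i$ and $a_i$. Choose $n_i\geq l_i$ such that $s_i$ is $n_i$-patient for $\dot S_i$ over $U$.

Let $H_i$ be the filters given by Theorem~\ref{interleave}, and let $q_i=\langle M_i,c_i\rangle=\dot q_i/H_i$. Then $q_i\in V[x_i][H_i]$ is good for $x_i$. If $i<j$, then $S_i\cap S_j\subset n_i\leq l_j$, while $S_j$ misses $[n_*,l_j)$. Therefore
\begin{equation}
\label{disjoint}
S_i\cap S_j\subset n_*\quad\text{for all }i\neq j.
\end{equation}
It is enough to check that the conditions $q_i$ satisfy the hypotheses of Proposition~\ref{compatible}.

\begin{claim}
\label{independence}
\begin{enumerate}
\item If $z_i\in X_{M_i}$ for $i\in k$ and $\sum_iz_i=0$, then $z_i\in E(x_i)$ for all $i$.
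\item For $i\neq j$, $\R_{M_i}$ and $\R_{M_j}$ are linearly disjoint over $\R_M$, and $X_{M_i}\cap X_{M_j}=X_M$.
\end{enumerate}
\end{claim}

\begin{proof}
In (1), $z_i\in U$ by Theorem~\ref{interleave}(3). So $z_i\in V[x_i]$ by Proposition~\ref{forcingfacts}(3), and Proposition~\ref{random}(2) applies.

For (2), let $K$, $K_i$, $K'$, $F_i$, $F'_i$ be the reals of $V$, $V[x_i]$, $U$, $V[x_i][H_i]$, $U[H_i]$ respectively. A tuple from $K_j$ independent over $K$ is independent over $K_i$ by Proposition~\ref{random}(1). As it lies in $K'$, it is independent over $F_i$ by Proposition~\ref{forcingfacts}(3). Similarly, a tuple from $F_j$ independent over $K_j$ is independent over $K'$, and then over $F'_i$ by Theorem~\ref{interleave}(4). Now use symmetry in both statements. A tuple from $F_i$ independent over $K$ is independent over $K_j$, and hence over $F_j$. In particular $F_i\cap F_j=K$, and the last assertion follows by coding points of $X$ by reals.
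\end{proof}

\noindent Thus $e=\bigcup_ic_i$ is a function.

\begin{claim}
\label{sparse}
For each $j\in k$, let $E_j$ be a finite union of $M$-flats with parameters in $M_j$, and let $T_j$ be the range of $c_j\restriction(E_j\setminus M)$. Then $\bigcup_{j\neq i}T_j$ is $M_i$-sparse for each $i$, and $\bigcup_jT_j$ is coinfinite.
\end{claim}

\begin{proof}
We may enlarge $E_j$ to include $E(x_j)$. Then $T_j\in M_j$ is a $U$-sparse superset of $S_j$, and Theorem~\ref{interleave}(2) gives the first statement. By this statement for $i=0$ and Proposition~\ref{flats}(1), $\bigcup_jT_j$ is $M$-sparse, and so coinfinite.
\end{proof}

\begin{claim}
\label{admissibleclaim}
$e$ is admissible over each $M_i$.
\end{claim}

\begin{proof}
Let $z\in M_j\setminus M_i$ and $z'\in M_l\setminus M_i$ be opposite over $M_i$. If $j=l$, they are opposite over $M$ by Claim~\ref{independence}(2), and have different colors since $q_j<\bar p$. If $j\neq l$, apply Claim~\ref{independence}(1) to both components of the relation $\hat z\pm\hat z'\in M_i$. It shows that $z\in V[x_j]$, $z'\in V[x_l]$ and $\hat z\pm\hat z'\in V[x_i]$. By Proposition~\ref{geometry}(1), $z\in M$, which is false.

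Let $E$ be a finite union of $M_i$-flats. By Claim~\ref{independence}(2) and Proposition~\ref{flats}(2), for $j\neq i$ the set $E_j=E\cap M_j$ is a finite union of $M$-flats with parameters in $M_j$. The function $e\restriction(E\setminus M_i)$ is the union of the functions $c_j\restriction(E_j\setminus M)$ for $j\neq i$. So its fibers have bounded size, and its range is $M_i$-sparse by Claim~\ref{sparse}.
\end{proof}

\begin{claim}
$e$ has no monochromatic rectangle.
\end{claim}

\begin{proof}
Suppose that there is one.

\noindent\textbf{Case 1.} Some $M_i$ contains at least three vertices. Then it contains all four, contradicting $q_i\in P$.

\noindent\textbf{Case 2.} Some $M_i$ contains exactly two vertices. By \eqref{rect}, the other two are opposite over $M_i$, contradicting Claim~\ref{admissibleclaim}.

\noindent\textbf{Case 3.} Each $M_i$ contains at most one vertex. Then the vertices are points $z_i\in M_i\setminus M$ for four distinct indices $i$. By Claim~\ref{independence}(1), $z_i\in E(x_i)$. By \eqref{disjoint}, their common color is less than $n_*$, so $z_i\in a_i\cup\rho(x_i)$. In fact $z_i\in\rho(x_i)$ for all four indices. Otherwise, for the largest index $i$ at which this fails, $z_i$ would be in $a_i\cap Z_i$, which is empty.

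Renumber the indices so that the vertices are $z_0,z_1,z_2,z_3$ in cyclic order. Write $z_i=f_i(x_i)$ with $f_i\in\dom(\rho)$. The four values $\rho(f_i)$ are equal. By Proposition~\ref{random}(3) with $t=0$, the points $f_i(x_0)$ satisfy \eqref{rect}. They all have the same color under $c_0$, so they are not all distinct. Exchanging the indices $1$ and $3$ if necessary, we get $f_0=f_1=f$ and $f_2=f_3=g$.

Now Proposition~\ref{geometry}(2) applies. If $f\neq g$, then $f(x_0)$ and $g(x_0)$ lie outside $M$, are opposite over $M$, and have the same color. This contradicts $q_0<\bar p$. If $f=g$, then $\Lambda$ contains a rectangle, contrary to assumption.
\end{proof}

\begin{claim}
For each $z\in X\setminus\dom(e)$, the set of colors forbidden for $z$ is coinfinite.
\end{claim}

\begin{proof}
Consider all decompositions $z=\sum_{i\in k}w_i$ with $w_i\in X_{M_i}$. Let $Y_j$ consist of the points $\pm w_j$ arising from them. By Claim~\ref{independence}(1), the $j$-th terms of two decompositions differ by an element of $E(x_j)$. So $Y_j$ is covered by two $M$-flats with parameters in $M_j$. By Claim~\ref{sparse}, it is enough to show that each forbidden color is the color of a point of $Y_j\setminus M$ for some $j$.

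If $z'\in M_j\setminus M_i$ is opposite to $z$ over $M_i$, then $z'\in Y_j\setminus M$. Suppose instead that three points of $\dom(e)$ form a rectangle with $z$. Then $z$ is their signed sum, and they do not lie in a single $M_i$. So at least two of the disjoint sets $X_{M_j}\setminus M$ contain some of them, and one of these sets contains exactly one. Group the other two points into terms with indices different from $j$. This shows that the remaining point is in $Y_j\setminus M$.
\end{proof}

\noindent By Proposition~\ref{compatible}, the conditions $q_i$ have a common lower bound. It is below $\bar p$ and belongs to every $D_{x_i}$. The last sentence of the theorem follows from Corollary~\ref{total}.
\end{proof}

\noindent Theorem~\ref{main} now follows. Let $G\subset P$ be generic over $W$. By Proposition~\ref{closed}, $W[G]$ satisfies ZF+DC and has the same reals, and so the same patterns, as $W$. Item (1) holds in $W[G]$ by Corollary~\ref{total}. Item (2) holds by Theorems~\ref{preservation} and~\ref{balance}.

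\section{Two limitations}

\begin{proposition}[ZF]
\label{limits}
Suppose that $\Gamma_2$ is countably chromatic.
\begin{enumerate}
\item If there is an $\omega_1$-sequence of distinct reals, then $\R$ can be well-ordered.
\item For linearly independent $u,v\in\R^2$, the hypergraph of triples $\{z,z+qu,z+qv\}$ with $q\in\mathbb{Q}\setminus\{0\}$ is countably chromatic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c\colon\R^2\to\omega$ have no monochromatic rectangle. For (1), let $\langle t_\alpha\colon\alpha\in\omega_1\rangle$ be distinct reals. For each $y\in\R$ there is a triple $\langle\alpha,\beta,n\rangle$ with $\alpha<\beta$ and $c(t_\alpha,y)=c(t_\beta,y)=n$. No triple serves two values of $y$. Taking the least triple injects $\R$ into a well-ordered set.

For (2), a linear change of coordinates makes $u,v$ the standard basis. Fix an enumeration of the nonzero rationals. Let $c'(z)$ be the first $q$ with $c(z+qu)=c(z)$, and let $c'(z)=0$ if there is none. Suppose that both $c$ and $c'$ are constant on $\{z,z+qu,z+qv\}$. Then $q'=c'(z)\neq0$, and the points $z$, $z+q'u$, $z+q'u+qv$, $z+qv$ form a rectangle on which $c$ is constant. This is impossible.
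\end{proof}

\noindent The hypergraph in (2) has an edge in every Borel set of positive measure. So Theorem~\ref{main}(2) cannot be extended to all Borel hypergraphs of arity three with this property, even if only $\Gamma_2$ is colored.

Finally, assume the theory of Theorem~\ref{strength}. If $\R$ could be well-ordered, some inner model of ZFC would contain all reals. Ceder's theorem in that model would give a countable coloring of the plane with no monochromatic equilateral triangle. So by Proposition~\ref{limits}(1), there is no $\omega_1$-sequence of distinct reals. Hence $\omega_1^{L[r]}<\omega_1$ for every real $r$. Since $\omega_1$ is regular by DC, it is inaccessible in $L$. The theory of Theorem~\ref{main} implies that of Theorem~\ref{strength}, because every countable coloring of the plane has a non-null color class. This proves Theorem~\ref{strength}.

\begin{thebibliography}{99}
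\bibitem{ceder} J. Ceder, Finite subsets and countable decompositions of Euclidean spaces, \emph{Rev. Roumaine Math. Pures Appl.} 14 (1969), 1247--1251.
\bibitem{ek} P. Erd\H os and S. Kakutani, On non-denumerable graphs, \emph{Bull. Amer. Math. Soc.} 49 (1943), 457--461.
\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{geometric} P. Larson and J. Zapletal, \emph{Geometric Set Theory}, Mathematical Surveys and Monographs 248, AMS, 2020.
\bibitem{rs} R. Rubinfeld and M. Sudan, Robust characterizations of polynomials with applications to program testing, \emph{SIAM J. Comput.} 25 (1996), 252--271.
\bibitem{schmerl} J. Schmerl, Avoidable algebraic subsets of Euclidean space, \emph{Trans. Amer. Math. Soc.} 352 (2000), 2479--2489.
\bibitem{solovay} R. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.
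\bibitem{z:triangles} J. Zapletal, Coloring triangles and rectangles, \emph{Comment. Math. Univ. Carolin.} 64 (2023), 83--96.
\bibitem{z:krull} J. Zapletal, Krull dimension in set theory, arXiv:2108.09850.
\bibitem{z:equilateral} J. Zapletal, Coloring equilateral triangles, arXiv:2503.18295.
\bibitem{z:independence} J. Zapletal, Independence relations in the Solovay model II, arXiv:2606.27011.
\end{thebibliography}

\end{document}
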